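\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\qq}{\mathrm{q}}
\newcommand{\Graphs}{\mathcal{G}}
\newcommand{\Pauli}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\newterm}[1]{\textbf{#1}}

\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=5pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=5pt}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

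\begin{document}

\title[Maximal entanglement and zero-error capacity]{Maximally entangled states do not achieve\\ the entanglement-assisted zero-error capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare three versions of the zero-error capacity of a classical channel whose sender and receiver share entanglement. In the first, $\Theta_\qq$, they perform projective measurements on a maximally entangled state. In the second, $\Theta_\me$, the measurements are arbitrary, and in the third, $\Theta_*$, so is the state. It has been conjectured that all three coincide.

Our main result is that both inequalities $\Theta_\qq\le\Theta_\me\le\Theta_*$ can be strict, by arbitrarily large factors. In particular, there are channels whose capacity is increased by entanglement, but not by maximally entangled states of any dimension. A separation between maximal and general entanglement was previously known only for a single use of a channel.

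The proof treats graphs as a preordered semiring. We construct codes which use a catalyst and satisfy only half of the usual orthogonality relations. These yield an inequality for every monotone homomorphism, and a \emph{Vergleichsstellensatz} turns it into a bound on the capacity. It also follows that the real and complex Haemers bounds fail for entanglement-assisted communication.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of messages that a noisy classical channel can carry without any error is the independence number $\alpha(G)$ of its confusability graph $G$, and the growth rate of this number over many uses is the Shannon capacity $\Theta(G)$. Shared entanglement can increase both quantities~\cite{CLMW,LMMOR}. This paper is about \emph{which kind} of entanglement and of measurement is needed to get the full increase.

We write $\alpha_*$ and $\Theta_*$ for the two quantities when any finite-dimensional state and any measurements are allowed, and $\alpha_\me$ and $\Theta_\me$ when the state has to be maximally entangled. If in addition the measurements have to be projective, then one gets the quantum independence number $\alpha_\qq$ of Man\v{c}inska and Roberson~\cite{MR} and the quantum Shannon capacity $\Theta_\qq$. Hence
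\[
\alpha(G)\le\Theta(G)\le\Theta_\qq(G)\le\Theta_\me(G)\le\Theta_*(G).
\]
The protocols of~\cite{CLMW,LMMOR} are of the most restricted kind, and a conjecture originating in~\cite{MR} asserts that nothing else is ever needed, meaning that $\Theta_\qq=\Theta_*$. Li and Zuiddam~\cite{LZ} showed that this is incompatible with a second well-known conjecture, that $\Theta_*$ is the Lov\'asz number. Li~\cite{Li} has recently refuted the second conjecture, which leaves the first one undecided. The closest result that we know of is the following theorem of Man\v{c}inska, which came after a separation for nonlocal games by Lalonde~\cite{Lalonde}.

\begin{thm}[{\cite{Man}}]
\label{oneshot}
There is a graph $G$ on $50$ vertices with $\alpha_\me(G)\le 9$ and $\alpha_*(G)\ge10$.
\end{thm}

This concerns one use of the channel, and does not exclude that maximally entangled states catch up over many uses. We show that in general they do not, and that projective measurements are a further restriction. Here is a simplified form of our main result, Theorem~\ref{main}.

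\begin{thm}
\label{intro}
For every $C>0$ there are graphs $G$ and $H$ such that
\begin{align*}
\Theta_\qq(G)&=\alpha(G), & \Theta_\me(G)&>C\,\alpha(G),\\
\Theta_\me(H)&=\alpha(H), & \Theta_*(H)&>C\,\alpha(H).
\end{align*}
\end{thm}

Either line disproves the conjecture. In the second, maximally entangled states give no advantage at all over unassisted coding, whatever their dimension and the block length.

We phrase our bounds in the framework in which Fritz~\cite{walks} compares random walks. The objects to be compared form a preordered semiring, and a \emph{Vergleichsstellensatz} says that their asymptotic and catalytic comparison are both governed by the monotone homomorphisms out of this semiring. For graphs the relevant version is Strassen's~\cite{Strassen}, which was brought to zero-error communication in~\cite{Zuiddam,LZ}. In contrast to~\cite{walks}, we cannot list the homomorphisms. We instead bound all of them at once, by means of codes that borrow a noiseless channel as a catalyst.

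Most of the work lies in finding these codes, so let us indicate where they come from. Suppose that $G$ has a fitting matrix of rank $r$ in the sense of Haemers~\cite{Haemers}. A code with local dimension $d$ then produces a block diagonal matrix of rank at most $rd$, with one block per message. A projective measurement gives a block of rank $d$, which limits the number of messages to $r$. Other measurements can give smaller blocks, but to profit from this, one must fill nearly all the remaining rank with further messages. We do so by using \emph{signed} mixtures of orthonormal bases. The resulting messages are orthogonal to the given ones in one order only, and this defect disappears in large tensor powers.

\subsection*{Summary}

The sections are organized as follows.

\begin{itemize}
\item Section~\ref{sec_semiring} sets up the three preorders on graphs, recalls the Vergleichsstellensatz, and proves the upper bounds on $\Theta_\qq$ and $\Theta_\me$.
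\item Section~\ref{sec_ordered} introduces ordered codes and shows that they bound every monotone homomorphism from below.
\item Section~\ref{sec_peres} gives a small explicit ordered code, which is responsible for $\Theta_\qq<\Theta_\me$.
\item Section~\ref{sec_stab} develops signed mixtures of stabilizer bases, and Section~\ref{sec_nonflat} uses them to build the ordered code responsible for $\Theta_\me<\Theta_*$.
\item Section~\ref{sec_main} deduces Theorem~\ref{main} and its consequences for the catalytic orders and the Haemers bound.
\end{itemize}

\section{The preordered semirings of graphs}
\label{sec_semiring}

\subsection*{Three preorders}

Graphs are finite and simple, and $v\simeq w$ means that the vertices $v$ and $w$ are equal or adjacent. The isomorphism classes of graphs form a commutative semiring $\Graphs$. Its addition is disjoint union, and its multiplication is the strong product, in which $(v,w)\simeq(v',w')$ if and only if $v\simeq v'$ and $w\simeq w'$. The element $k\in\N$ of $\Graphs$ is the edgeless graph on $k$ vertices, or the noiseless channel with $k$ inputs.

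\begin{defn}[{cf.~\cite{MR,CMRSSW,LZ}}]
\label{preorders}
We write $G\le_* H$ if there are a positive definite complex matrix $\rho$ and positive semidefinite matrices $\rho^g_h$ of the same size, for $g\in V(G)$ and $h\in V(H)$, such that
\[
\sum_h\rho^g_h=\rho\quad\forall g,\qquad\qquad \rho^g_h\,\rho^{g'}_{h'}=0\quad\text{if } g\not\simeq g'\text{ and }h\simeq h'.
\]
We write $G\le_\me H$ if one can take $\rho=I$, and $G\le_\qq H$ if moreover the $\rho^g_h$ can be taken to be projections. For $\bullet\in\{\qq,\me,*\}$, we put
\[
\alpha_\bullet(G)\coloneqq\max\{k\in\N\mid k\le_\bullet G\},\qquad \Theta_\bullet(G)\coloneqq\lim_{n\to\infty}\alpha_\bullet(G^n)^{1/n}.
\]
\end{defn}

Up to normalization, $\rho$ is the reduced state of the receiver, and $\rho^g_h$ is his conditional state when the sender encodes the message $g$ by the channel input $h$. See~\cite{CLMW} or~\cite[Section~2.3]{Man} for the equivalence with the operational definitions.

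A \newterm{preordered semiring} is a commutative semiring with a preorder for which addition and multiplication by any fixed element are monotone. We call it \newterm{Strassen} if the preorder restricts to the usual order on $\N$, and every nonzero $x$ satisfies $1\le x\le k$ for some $k\in\N$. For $\le_\qq$ and $\le_*$, the next lemma is in~\cite{LZ}.

\begin{lem}
Each of the three relations makes $\Graphs$ into a Strassen preordered semiring.
\end{lem}

\begin{proof}
Reflexivity and $1\le G\le|V(G)|$ for $G\neq0$ are witnessed by $1\times1$ matrices, as is $k\le l$ whenever this holds in $\N$. Witnesses $\rho^g_h$ for $G\le H$ and $\sigma^h_f$ for $H\le F$ compose to $\sum_h\rho^g_h\otimes\sigma^h_f$. A witness for $G\le H$ extends to $G+F\le H+F$ by using $\delta_{ff'}\rho$ on $F$, and to $GF\le HF$ by using $\delta_{ff'}\rho^g_h$. Finally, if $k\le l$ is witnessed by $d\times d$ matrices, then $\sum_h\rk\rho^g_h\ge d$ for every $g$ and $\sum_g\rk\rho^g_h\le d$ for every $h$, so that $kd\le ld$.
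\end{proof}

\subsection*{The Vergleichsstellensatz}

By a \newterm{monotone homomorphism} we mean an order\-/preserving map to $\R_+$ which respects addition, multiplication, $0$ and $1$. We need the following form of Strassen's theorem. Its relation to Fritz's more general Vergleichsstellens\"atze is discussed in~\cite[Section~8]{vssI}.

\begin{thm}[{\cite[Theorem~3.8]{Strassen}, \cite[Corollary~2.14]{thesis}}]
\label{vss}
Let $x\ge2$ be an element of a Strassen preordered semiring. Then
\[
\lim_{n\to\infty}\big(\max\{k\in\N\mid k\le x^n\}\big)^{1/n}=\min_\phi\phi(x),
\]
where $\phi$ ranges over all monotone homomorphisms.
\end{thm}

Thus $\Theta_\bullet(G)$ is the least value of a $\le_\bullet$-monotone homomorphism on $G$, provided that $\alpha(G)\ge2$. This makes it the threshold for catalytic coding as well.

\begin{cor}
\label{catalytic}
Let $\alpha(G)\ge 2$ and $k\in\N$, and consider the following conditions:
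\begin{enumerate}[label=(\roman*)]
\item\label{cat} There is a graph $F\ne0$ with $kF\le_\bullet GF$.
\item\label{asy} There is $n\ge1$ with $k^n\le_\bullet G^n$.
\end{enumerate}
Both hold if $k<\Theta_\bullet(G)$, and both fail if $k>\Theta_\bullet(G)$.
\end{cor}

\begin{proof}
If $k<\Theta_\bullet(G)$, then \ref{asy} holds by definition, and \ref{cat} follows with the usual catalyst $F=\sum_{l<n}k^lG^{n-1-l}$. Either condition gives $k\le\phi(G)$ for all $\phi$, and hence $k\le\Theta_\bullet(G)$.
\end{proof}

\subsection*{Rank bounds}

The graphs in our main result will be defined by matrices.

\begin{defn}
A real square matrix $M$ with nonzero diagonal entries \newterm{fits} a graph on its index set if $M_{vw}=0$ whenever $v\not\simeq w$. We write $G(M)$ for the graph in which $v\not\simeq w$ if and only if $M_{vw}=M_{wv}=0$. The matrix $M$ is \newterm{bounded} if its diagonal entries are $1$ and all its entries lie in $[-1,1]$. It is \newterm{tight} if it has an identity matrix of size $\rk M$ as a principal submatrix.
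\end{defn}

Part \ref{rank_q} of the following lemma is due to Li and Zuiddam~\cite{LZ}. Part \ref{rank_me} combines the same rank count with a standard trace estimate~\cite{Alon}.

\begin{lem}
\label{rank}
Suppose that $M$ fits $G$.
\begin{enumerate}
\item\label{rank_q} We have $\Theta_\qq(G)\le\rk M$.
\item\label{rank_me} If $M$ is bounded, then $\Theta_\me(G)\le\rk M$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $M^{\otimes n}$ fits $G^n$, and it is bounded if $M$ is. It is therefore enough to bound $\alpha_\qq(G)$ and $\alpha_\me(G)$. Write $M_{vw}=\ip{a_v}{b_w}$ with $a_v,b_w\in\R^r$ and $r=\rk M$, and let $d\times d$ matrices $\rho^i_v$ witness $m\le_\me G$. Consider the block matrix $K$ with blocks
\[
K_{(i,v),(j,w)}\coloneqq M_{vw}\sqrt{\rho^i_v}\sqrt{\rho^j_w}=\Big(a_v^T\otimes\sqrt{\rho^i_v}\Big)\Big(b_w\otimes\sqrt{\rho^j_w}\Big).
\]
It has rank at most $rd$. Its blocks vanish for $i\ne j$, so that $K=K_1\oplus\dots\oplus K_m$, and we only need to show $\rk K_i\ge d$.

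In the projective case, $K_i=\bigoplus_v M_{vv}\rho^i_v$ has rank $d$. If $M$ is bounded, then
\[
\tr K_i=d,\qquad \tr(K_i^\dagger K_i)=\sum_{v,w}M_{vw}^2\tr(\rho^i_v\rho^i_w)\le d,
\]
and the claim follows from $|\tr K_i|^2\le\rk K_i\cdot\tr(K_i^\dagger K_i)$.
\end{proof}

\section{Ordered codes}
\label{sec_ordered}

A code for $G(M)$ has to take care of both $M_{vw}$ and $M_{wv}$. We now relax this requirement, and at the same time allow a noiseless channel with $s$ inputs as a catalyst.

\begin{defn}
Let $M$ be a real square matrix with nonzero diagonal entries. An \newterm{ordered code} for $M$ consists of positive integers $m$ and $s$, a \newterm{level} $\ell(i)\in\{0,\dots,L\}$ for each message $i\in\{1,\dots,m\}$, a positive definite matrix $\rho$, and positive semidefinite matrices $\rho^i_z$, where $z$ ranges over the index set of $M\otimes I_s$. We require that $\sum_z\rho^i_z=\rho$ for all $i$, and that
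\begin{equation}
\label{ordered}
(M\otimes I_s)_{zz'}\;\rho^i_z\,\rho^j_{z'}=0\qquad\text{for all }z,z'\text{ and all }i\ne j\text{ with }\ell(i)\ge\ell(j).
\end{equation}
The \newterm{rate} of the code is $m/s$.
\end{defn}

The level of a random word of messages is a random walk, and so it takes one of its values with probability at least inversely linear in the length. Restricting to such a level set is a familiar device for the Sperner capacity of acyclic digraphs; see~\cite{BLS,CFTZ}. It applies here as follows.

\begin{prop}
\label{levels}
Suppose that $M$ has an ordered code of rate $\gamma$ with levels in $\{0,\dots,L\}$. Then every $\le_*$-monotone homomorphism $\phi$ satisfies
\[
\phi\big(G(M^{\otimes n})\big)\ge\frac{\gamma^n}{Ln+1}\qquad\forall n\ge1.
\]
If the code has $\rho=I$, then the same holds for every $\le_\me$-monotone homomorphism.
\end{prop}

\begin{proof}
There is a set $W$ of at least $m^n/(Ln+1)$ words $\mathbf i=(i_1,\dots,i_n)$ on which $\sum_t\ell(i_t)$ is constant. Put $\rho^{\mathbf i}_{\mathbf z}\coloneqq\bigotimes_t\rho^{i_t}_{z_t}$ and $M'\coloneqq(M\otimes I_s)^{\otimes n}$. Then $\sum_{\mathbf z}\rho^{\mathbf i}_{\mathbf z}=\rho^{\otimes n}$.

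For distinct $\mathbf i,\mathbf j\in W$, there is a position $t$ with $i_t\ne j_t$ and $\ell(i_t)\ge\ell(j_t)$. So \eqref{ordered} gives the first of the equations
\[
M'_{\mathbf z\mathbf z'}\,\rho^{\mathbf i}_{\mathbf z}\rho^{\mathbf j}_{\mathbf z'}=0,\qquad M'_{\mathbf z'\mathbf z}\,\rho^{\mathbf i}_{\mathbf z}\rho^{\mathbf j}_{\mathbf z'}=0,
\]
and the second follows by exchanging the two words and taking the adjoint. Hence $\rho^{\mathbf i}_{\mathbf z}\rho^{\mathbf j}_{\mathbf z'}=0$ whenever $\mathbf z\simeq\mathbf z'$ in $G(M')$. This shows that
\[
|W|\le_* G(M')=s^n\cdot G(M^{\otimes n}),
\]
with $\le_\me$ in place of $\le_*$ if $\rho=I$. Now apply $\phi$ and divide by $s^n$.
\end{proof}

In view of Lemma~\ref{rank}, our task is to find ordered codes whose rate exceeds the rank: one with $\rho=I$, and one with bounded $M$.

\section{An ordered code from the Peres configuration}
\label{sec_peres}

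The first code uses Peres's $24$ vectors in $\R^4$~\cite{Peres}, which we index by the complete bipartite graph $K_{3,3}$. Let $U$ be its set of six vertices and $E$ its set of nine edges. A \newterm{flag} is one of the $18$ pairs $(u,e)$ with $u\in e$.

In the table below, the rows and the columns are the two sides of $K_{3,3}$, and the cells are its edges. The heading of a row or column $u$ gives a vector $y_u$. A cell $e$ lists $x_{ue}$ first for its row $u$ and then for its column $u$. All vectors are to be rescaled to unit length.
\[
\begin{array}{c|c|c|c}
 &(-2,0,0,0)&(1,1,1,1)&(1,-1,-1,-1)\\ \hline
(0,0,1,-1)&(0,0,1,1)&(1,-1,0,0)&(1,1,0,0)\\
 &(0,1,0,0)&(1,1,-1,-1)&(1,-1,1,1)\\ \hline
(0,-1,0,1)&(0,1,0,1)&(1,0,-1,0)&(1,0,1,0)\\
 &(0,0,1,0)&(1,-1,1,-1)&(1,1,-1,1)\\ \hline
(0,1,-1,0)&(0,1,1,0)&(1,0,0,-1)&(1,0,0,1)\\
 &(0,0,0,1)&(1,-1,-1,1)&(1,1,1,-1)
\end{array}
\]
By inspection, the following are orthonormal bases for all $u\in U$ and $e=\{u,v\}\in E$:
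\[
B_u\coloneqq\{y_u\}\cup\{x_{ue'}\mid e'\ni u\},\qquad B_e\coloneqq\{y_u,x_{ue},y_v,x_{ve}\}.
\]
Throughout the paper, we write $[x]\coloneqq xx^T$ for a real vector $x$. In the signed mixture which gives weight $+1$ to the nine bases $B_e$ and $-1$ to the six bases $B_u$, all the $x_{ue}$ cancel, and what remains is
\begin{equation}
\label{trines}
\tfrac23\sum_{u\in U}[y_u]=I.
\end{equation}
This will be the only non-projective measurement in the code. For later use, we note that the three $y_u$ on either side sum to zero and have pairwise inner products $-\frac12$.

\begin{prop}
\label{code_flat}
There is a tight $58\times58$ matrix of rank $15$ which has an ordered code of rate $31/2$, with levels in $\{0,1,2,3\}$ and $\rho=I_4$.
\end{prop}

\begin{proof}
Let $f_u$ and $f_e$ be the standard basis vectors of $\R^{U\sqcup E}=\R^{15}$, and $\mathbf 1$ their sum. We define $43$ indices $v$, each with two vectors and an operator:
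\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{level}&\text{indices}&a_v&b_v&\text{operator}\\ \hline
0&\text{flags }(u,e)&f_e&f_u+f_e&[y_u]+[x_{ue}]\\
1&u\in U&f_u-\sum_{e\ni u}f_e&\mathbf 1+3f_u&\tfrac23[y_u]\\
2&\text{one index}&\sum_ef_e-\sum_uf_u&\mathbf 1&I\\
3&\text{flags }(u,e)&f_e-f_u&f_e&[x_{ue}]
\end{array}
\]
We add $15$ indices, not used by the code, for which $a_v=b_v$ runs through the standard basis. Then $M_{vw}\coloneqq\ip{a_v}{b_w}$ is tight of rank $15$. Its diagonal entries on the four levels are $1$, $1$, $3$ and $1$.

Take $s=2$, so that there are two copies of every index. We specify a message by a set of indices of one level whose operators sum to $I$, all other $\rho^i_z$ being zero. Within each copy, there are nine messages of level $0$, each consisting of the two flags of an edge. Each copy also has one message consisting of all of level $1$, by~\eqref{trines}, and one message of level $2$.

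On level $3$, we associate to an edge $e=\{u,v\}$ the four flags $(w,e')$ with $w\in e$ and $e'\neq e$. Their vectors make up $(B_u\cup B_v)\setminus B_e$, so their operators sum to $I$. Every flag occurs for exactly two edges, and we give one of its copies to each. There are now $2\cdot11+9=31$ messages, and no index of $M\otimes I_2$ belongs to two of them.

It remains to check \eqref{ordered} for two indices $v,v'$ in the same copy and in different messages. We go through the possible pairs of levels, marking the data of $v'$ with primes.
\begin{itemize}
\item Levels $(0,0)$: here $e\ne e'$, and so $M_{vv'}=0$.
\item Levels $(1,0)$: $M_{vv'}=\delta_{uu'}-1_{u\in e'}$ vanishes unless $u$ and $u'$ are the two ends of $e'$. In that case the operators are orthogonal, as $B_{e'}$ shows.
\item Levels $(2,0)$, $(2,1)$ and $(3,2)$: $M_{vv'}$ equals $1-1$, $3-3$ and $1-1$, respectively.
\item Levels $(3,0)$: $M_{vv'}=\delta_{ee'}-\delta_{uu'}$ vanishes unless the flags share only their edge or only their vertex. The operators are then orthogonal by $B_e$ or $B_u$, respectively.
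\item Levels $(3,1)$: $M_{vv'}=-3\delta_{uu'}$, and $x_{ue}\perp y_u$.
\item Levels $(3,3)$: $M_{vv'}=\delta_{ee'}$, and the two flags of an edge have orthogonal vectors.\qedhere
\end{itemize}
\end{proof}

\section{Signed mixtures of stabilizer bases}
\label{sec_stab}

The second code needs a larger supply of signed mixtures like the one behind~\eqref{trines}. The real stabilizer formalism provides them, and we begin by recalling its standard properties (see e.g.~\cite{Gottesman}).

Let $D=2^t$. A \newterm{Pauli operator} on $\R^D=(\R^2)^{\otimes t}$ is, up to sign, a tensor product of factors $I$, $X$, $Z$ and $XZ$, where $X$ and $Z$ are the real Pauli matrices. These operators are orthogonal, they square to $\pm I$, and any two commute or anticommute. Modulo signs they form a group $\Pauli$ of order $D^2$, as well as an orthogonal basis of the space of matrices. We fix a sign for each element of $\Pauli$.

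A \newterm{context} is a subgroup $\mathcal S\subseteq\Pauli$ of order $D$ consisting of commuting symmetric operators. It has a joint orthonormal eigenbasis, unique up to signs, which $\Pauli$ permutes transitively. Every member $x$ of this basis satisfies
\begin{equation}
\label{proj}
[x]=\frac1D\sum_{g\in\mathcal S}\ip{x}{gx}\,g,
\end{equation}
and in particular $\ip{x}{gx}=0$ for $g\notin\mathcal S$.

The vectors arising in this way are the \newterm{stabilizer vectors}, and we do not distinguish between $x$ and $-x$. A \newterm{stabilizer basis} is any orthonormal basis consisting of stabilizer vectors. Tensor products of stabilizer vectors are stabilizer vectors. So are the standard basis vectors, and the vectors with entries $D^{-1/2}(-1)^{f(z)}$ for a polynomial $f:\mathbb F_2^t\to\mathbb F_2$ of degree at most two.

The following is a finite and signed analogue of Gleason's theorem~\cite{Gleason}.

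\begin{lem}
\label{gleason}
Suppose that $\sum_xc_x[x]=cI$, where $x$ ranges over the stabilizer vectors and $c_x\in\R$. Then there are real weights $\lambda_B$ on the stabilizer bases with $c_x=\sum_{B\ni x}\lambda_B$ for all $x$, and $\sum_B\lambda_B=c$.
\end{lem}

\begin{proof}
By linear duality, it is enough to show $\sum_xc_xf(x)=0$ for every real function $f$ which sums to zero on each stabilizer basis. The equation $\sum_B\lambda_B=c$ is then automatic.

For $g$ in a context with eigenbasis $B$, put $\hat f(g)\coloneqq\sum_{x\in B}f(x)\ip{x}{gx}$. Splitting $B=B_+\sqcup B_-$ by the eigenvalue of $g$, this is twice the sum of $f$ over $B_+$. If $B'$ belongs to another context containing $g$, then both $B_+\cup B'_-$ and $B'_+\cup B'_-$ are stabilizer bases. Hence $\hat f(g)$ does not depend on the context.

Let $F\coloneqq\frac1D\sum_g\hat f(g)g$, summing over all $g$ that lie in some context. Then $\tr F=0$, because $\hat f(I)=0$. For $x$ in the eigenbasis $B$ of a context, \eqref{proj} gives
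\[
\ip{x}{Fx}=\sum_{x'\in B}f(x')\,\ip{x}{[x']x}=f(x).
\]
Therefore $\sum_xc_xf(x)=c\tr F=0$.
\end{proof}

\begin{lem}
\label{hyperplane}
Let $\psi$ and $\psi'$ be non-parallel stabilizer vectors. Then every symmetric matrix $S$ with $\ip{\psi}{S\psi'}=0$ is a linear combination of matrices $[x]$, where each $x$ is a stabilizer vector orthogonal to $\psi$ or to $\psi'$.
\end{lem}

\begin{proof}
We first show that if $x\ne x'$ lie in the eigenbasis of a context $\mathcal S$, then $(x\pm x')/\sqrt2$ are stabilizer vectors. Choose $P\in\Pauli$ with $Px=\pm x'$. It anticommutes with some $g\in\mathcal S$, and $(Pg)^2=-P^2$. Replacing $P$ by $Pg$ if necessary, we can assume $P$ to be symmetric. Then $P$ and the half of $\mathcal S$ which commutes with it generate a context, and $x\pm Px$ are joint eigenvectors of this context.

Applying this to an eigenbasis containing $\psi$, we see that the $[x]$ with $x\perp\psi$ span all symmetric matrices that annihilate $\psi$. The same holds for $\psi'$. The sum of these two spaces has dimension $2\binom D2-\binom{D-1}2=\binom{D+1}2-1$, and so it is the entire hyperplane $\ip{\psi}{S\psi'}=0$.
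\end{proof}

The first step of this proof, together with the examples above, also shows that the six vectors $y_u$ of Section~\ref{sec_peres} are stabilizer vectors. We now pass to mixtures whose weights are matrices.

\begin{defn}
Let $(\psi_j)_{j\in J}$ be a finite family of vectors in $\R^D$, and $A$ a real $J\times J$ matrix. An \newterm{expansion} of $A$ is a family of real $J\times J$ matrices $\Lambda^B$, indexed by the stabilizer bases, with $\sum_B\Lambda^B=A$. For a stabilizer vector $x$, put $J_x\coloneqq\{j\mid\ip{x}{\psi_j}\ne0\}$, and let $g_x$ be the rank of the restriction of $\sum_{B\ni x}\Lambda^B$ to $J_x\times J_x$. The \newterm{cost} of the expansion with respect to $(\psi_j)$ is $\sum_xg_x$.
\end{defn}

The cost will count the dimensions that are unavailable to other messages. Writing $\circ$ for the entrywise product, the next lemma says that it need not be much larger than the rank which appeared in the proof of Lemma~\ref{rank}.

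\begin{lem}
\label{expansion}
Let the $\psi_j$ be nonzero multiples of stabilizer vectors in $\R^D$, with Gram matrix $N$. Suppose that no line contains $\psi_j$ for more than $c$ indices $j$, and that some stabilizer vector $x_0$ is orthogonal to none of them. Then every $A$ has an expansion of cost at most
\[
\rk(A\circ N)+2cD.
\]
\end{lem}

\begin{proof}
There is a matrix $A'$ of rank at most $c$ with $A'_{ij}=A_{ij}$ whenever $\psi_i$ and $\psi_j$ are parallel. Indeed, factor the diagonal block of $A$ on each parallel class $Q$ as $X_QY_Q$ with inner dimension $c$, and let $A'$ have the blocks $X_QY_{Q'}$. Define
\[
\Gamma_{ij}\coloneqq\frac{(A_{ij}-A'_{ij})\,N_{ij}}{\ip{\psi_i}{x_0}\ip{x_0}{\psi_j}},\qquad S_{ij}\coloneqq(A_{ij}-A'_{ij})I-\Gamma_{ij}[x_0].
\]
Since $\rk(A'\circ N)\le cD$, we have $\rk\Gamma\le\rk(A\circ N)+cD$.

If $\psi_i$ and $\psi_j$ are parallel, then $S_{ij}=0$, and in any case $\ip{\psi_i}{S_{ij}\psi_j}=0$. By Lemma~\ref{hyperplane}, we can write $S_{ij}$ as a combination of matrices $[x]$ for stabilizer vectors $x$ with $(i,j)\notin J_x\times J_x$. With $B_0$ the standard basis, we insert this into
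\[
A_{ij}I=A'_{ij}\sum_{x\in B_0}[x]+\Gamma_{ij}[x_0]+S_{ij},
\]
and let $\Lambda^B_{ij}$ be the weights provided by Lemma~\ref{gleason}. This is an expansion of $A$. On $J_x\times J_x$, the matrix $\sum_{B\ni x}\Lambda^B$ agrees with $1_{x\in B_0}A'+1_{x=x_0}\Gamma$. The cost is thus at most $cD+\rk\Gamma$.
\end{proof}

\section{An ordered code with two Schmidt coefficients}
\label{sec_nonflat}

We now construct an ordered code for a bounded matrix. For a suitable power of two $D$, it lives on $\mathcal H_1\oplus\mathcal H_2$, where
\[
\mathcal H_1\coloneqq\R^2\otimes\R^D,\qquad\mathcal H_2\coloneqq\R^4\otimes\R^D,\qquad\rho\coloneqq4I\oplus I.
\]
We call $\mathcal H_1$ and $\mathcal H_2$ the two \newterm{sectors}, and denote their dimensions by $D_1=2D$ and $D_2=4D$. Since $\rho$ is equivalent to $\mathrm{diag}(4,1,1)\otimes I_{2D}$, the shared state consists of a maximally entangled state and one partially entangled pair of qutrits.

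\subsection*{The packets}

The gain will come from packets of six vectors. Each packet covers two dimensions of $\mathcal H_1$ and four of $\mathcal H_2$, but on average costs less than this in both sectors.

\begin{lem}
\label{packets}
For some $D$, there are a finite set $J$ partitioned into $\beta$ \newterm{packets}, vectors $\psi_j=\psi^1_j\oplus\psi^2_j\in\mathcal H_1\oplus\mathcal H_2$, and a real $J\times J$ matrix $A$, with the following properties:
\begin{enumerate}
\item\label{p_frame} For each packet $Q$, there are stabilizer vectors $x,x'\in\R^D$ such that $\sum_{j\in Q}[\psi_j]$ is a positive multiple of $4(I_2\otimes[x])\oplus(I_4\otimes[x'])$.
\item\label{p_orth} The restriction of $A$ to each packet is bounded, and $A_{ij}\ip{\psi_i}{\psi_j}=0$ for $i$ and $j$ in different packets.
\item\label{p_cost} For $\nu=1,2$, the matrix $A$ has an expansion in $\mathcal H_\nu$ whose cost $g_\nu$ with respect to $(\psi^\nu_j)$ satisfies $g_\nu/D_\nu<\beta/D$.
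\end{enumerate}
\end{lem}

\begin{proof}
Put $k\coloneqq20$ and $h\coloneqq4^{k-2}$. To each cell $c$ of a $k\times k$ grid, we attach two product vectors $p^1_c,p^2_c\in(\R^4)^{\otimes k^3}$, whose factors are $(1,0,0,0)$ except as follows. For $p^1$, we reserve one tensor factor for each pair of distinct cells in a common row. In this factor, one of the two cells gets $(1,1,1,1)$ and the other gets $(1,-1,-1,-1)$. For $p^2$, we reserve $k-2$ factors for each cell, in which this cell gets $(1,1,1,1)$. All these vectors are multiples of stabilizer vectors and have first coordinate $1$, and
\begin{equation}
\label{gram}
\ip{p^1_c}{p^1_{c'}}=\begin{cases}4h&\text{if }c=c',\\-2&\text{if }c\ne c'\text{ share a row},\\1&\text{otherwise},\end{cases}
\qquad
\ip{p^2_c}{p^2_{c'}}=\begin{cases}h&\text{if }c=c',\\1&\text{otherwise}.\end{cases}
\end{equation}

Choose $t$ so large that $D\coloneqq4^{k^3}2^t$ satisfies $3D\le2^{\binom t2}$. Then the quadratic polynomials on $\mathbb F_2^t$ provide a set $\Omega$ of $3D$ pairwise non-parallel stabilizer vectors in $\R^{2^t}$ without zero entries. We declare $2D$ of them to have type $1$ and the others to have type $2$.

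Let $J$ consist of the triples $(\omega,c,u)$, where $\omega\in\Omega$, $c$ is a cell and $u\in U$. A packet is obtained by fixing $\omega$ and $c$, so that $\beta=3Dk^2$. With $e_u$ denoting the first or second standard basis vector of $\R^2$, according to the side of $K_{3,3}$ containing $u$, we put
\[
\psi^1_{\omega,c,u}\coloneqq e_u\otimes p^1_c\otimes\omega,\qquad \psi^2_{\omega,c,u}\coloneqq\sqrt2\,y_u\otimes p^2_c\otimes\omega.
\]
In the sum $\sum_u[\psi_{\omega,c,u}]$, the terms between the sectors cancel, since the $y_u$ on each side sum to zero. By~\eqref{trines}, what remains is $3(I_2\otimes[p^1_c\otimes\omega])\oplus3(I_4\otimes[p^2_c\otimes\omega])$. Together with~\eqref{gram}, this proves~\ref{p_frame}.

We define $A$ as a direct sum, with one summand of size $3k^2$ for each $\omega$ and each side of $K_{3,3}$. On the indices $(c,u)$ of one summand, let $R$ be the $0/1$ matrix of the relation ``$u=u'$, and $c,c'$ lie in the same row'', and let $S$ be that of ``$u\ne u'$, and $c,c'$ lie in the same column''. Both allow $c=c'$, and both have rank $3k$. If $\omega$ has type $\nu$, then the summand is
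\[
A_{(c,u),(c',u')}\coloneqq\frac{\ip{p^\nu_c}{p^\nu_c}}{\ip{p^\nu_c}{p^\nu_{c'}}}\,(R-S)_{(c,u),(c',u')}.
\]
For $c=c'$, the entries are $1$ on the diagonal and $-1$ off it. For $c\ne c'$, the inner product of the two vectors $\psi$ is $-2+2=0$ on the support of $R$, and $1-1=0$ on the support of $S$. This proves~\ref{p_orth}.

For \ref{p_cost}, let $K^\nu$ be the entrywise product of one summand with the corresponding Gram matrix of the $\psi^\nu_j$. By~\ref{p_orth}, the matrix $K^1+K^2$ is a direct sum of $k^2$ matrices of size three. These have diagonal entries $6h$ and off-diagonal entries $-3h$, and hence rank two. So
\[
\rk(K^1+K^2)=2k^2.
\]
For type $1$ we have $K^1=4h(R-S)$, and for type $2$ we have $K^2=h(2R+S)$. Thus in a summand of type $\nu$, the matrix $K^\nu$ has rank at most $6k$, and the other one has rank at most $2k^2+6k$. Summed over all $\omega$ for a fixed side, the ranks are at most $D(2k^2+18k)$ in the first sector and $D(4k^2+18k)$ in the second.

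For a fixed side and sector, Lemma~\ref{expansion} applies, since no line contains more than three of the vectors. For $x_0$ we take $e_u$ or $y_u$, for any $u$ on this side, tensored with the first standard basis vector of $\R^D$. Forming the direct sum of the expansions for the two sides adds their costs, so that
\[
\frac{g_1}{D_1}\le2k^2+18k+12=1172,\qquad\frac{g_2}{D_2}\le2k^2+9k+12=992.
\]
Both numbers are smaller than $\beta/D=1200$.
\end{proof}

\subsection*{Completion to a code}

We now surround the packets with enough further messages.

\begin{prop}
\label{code_nonflat}
There is a tight and bounded matrix which has an ordered code, with levels in $\{0,1,2\}$, of rate strictly larger than its rank.
\end{prop}

\begin{proof}
By a \newterm{token} we mean a triple $\tau=(\psi_\tau,a_\tau,b_\tau)$, where $\psi_\tau\in\mathcal H_1\oplus\mathcal H_2$, and $a_\tau,b_\tau$ lie in a Euclidean space $V$ and satisfy $\ip{a_\tau}{b_\tau}=1$. We will construct a finite family of tokens, divided into groups. Each group either has a level in $\{0,1,2\}$ or is \emph{neutral}. For $\tau$ and $\sigma$ in different groups, we will have
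\begin{equation}
\label{clear}
\ip{a_\tau}{b_\sigma}\,\ip{\psi_\tau}{\psi_\sigma}=0,\quad\text{unless both have a level and that of $\tau$ is smaller}.
\end{equation}

\emph{Step 1: the tokens.} Let $\Lambda_1$ and $\Lambda_2$ be the expansions from Lemma~\ref{packets}. Let $B$ range over the unions $B_1\cup B_2$ of a stabilizer basis of $\mathcal H_1$ and one of $\mathcal H_2$, and fix one such union $B_1^0\cup B_2^0$. The matrices
\[
\Lambda^{B_1\cup B_2}\coloneqq1_{B_2=B_2^0}\,\Lambda_1^{B_1}+1_{B_1=B_1^0}\,\Lambda_2^{B_2}-1_{B_1=B_1^0}1_{B_2=B_2^0}\,A
\]
have $\Lambda_1$ and $\Lambda_2$ as their marginals. Put
\[
V_0\coloneqq\bigoplus_B\R^J,\qquad r\coloneqq\dim V_0,\qquad V\coloneqq V_0\oplus\R^r.
\]
For $j\in J$, let $a_j\in V_0$ have the $j$-th row of $\Lambda^B$ in the summand $B$, and let $b_j\in V_0$ have the $j$-th standard basis vector in every summand. Then $\ip{a_i}{b_j}=A_{ij}$. The tokens $(\psi_j,a_j,b_j)$ get level $1$, and their groups are the packets.

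Next, let $x$ be a stabilizer vector in either sector. Let $V_x\subseteq V_0$ be the sum of the summands with $B\ni x$, and $E_x$ the orthogonal projection onto it. Then $\ip{a_i}{E_xb_j}=\sum_{B\ni x}\Lambda^B_{ij}$. Consider the subspaces $V_x^-\subseteq V_x^+\subseteq V_x$ given by
\[
V_x^-\coloneqq\{b\in V_x\mid\ip{a_i}{b}=0\ \ \forall i\in J_x\},\qquad V_x^+\coloneqq V_x^-+\mathrm{span}\{E_xb_j\mid j\in J_x\}.
\]
The functionals $\ip{a_i}{-}$ embed $V_x/V_x^-$ into $\R^{J_x}$, which shows that $\dim(V_x^+/V_x^-)=g_x$. Choose a basis of $V_x$ which contains bases of $V_x^-$ and of $V_x^+$. For a vector $b$ in this basis, let $a\in V_x$ be the corresponding member of the dual basis. We add $(x,a,b)$ as a token of level $0$ if $b\in V_x^-$, and as a token of level $2$ if $b\notin V_x^+$. The other $g_x$ basis vectors are discarded. Since $\dim V_x$ sums to $rD_\nu$ over the sector $\nu$, this sector receives $rD_\nu-g_\nu$ tokens.

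Finally, we add the neutral tokens $(x,f,f)$, where $x\in B_1^0\cup B_2^0$ and $f$ runs through the standard basis of the summand $\R^r$. There are $rD_\nu$ of these in the sector $\nu$. Every token outside the packets forms a group by itself, and we call it \emph{single}.

Let us verify~\eqref{clear}. It is immediate if one of the tokens is neutral. Consider two single tokens that are not neutral, with vectors $x$ and $x'$. If $x=x'$, then $\ip{a_\tau}{b_\sigma}=0$ by duality of the bases. If $x\ne x'$ are not orthogonal, then no basis contains both, and so $V_x\perp V_{x'}$. Now consider a packet token $j$ and a single token $(x,a,b)$, where we can assume $j\in J_x$. If the latter has level $0$, then $\ip{a_j}{b}=0$ by definition of $V_x^-$. If it has level $2$, then $\ip{a}{b_j}=\ip{a}{E_xb_j}=0$, since $a\perp V_x^+$.

\emph{Step 2: making the matrix tight and bounded.} Add one more neutral group, which no message will use, consisting of the tokens $(0,f,f)$ for $f$ in an orthonormal basis of $V$. Choose $l\ge1$ with $|\ip{a_\tau}{b_\sigma}|\le2^l$ for all tokens. Let $\R^T$ be a tensor product of copies of $\R^{2^l}$, one for each group. To a group $Q$ we assign the orthonormal basis $(w_{Q,i})_{i\le T}$ of $\R^T$ which is the Hadamard basis in its own factor and the standard basis in all others. Then $|\ip{w_{Q,i}}{w_{Q',i'}}|\le2^{-l}$ for $Q\ne Q'$.

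Now replace each group $Q$ by the $T$ groups
\[
\{(\psi_\tau,\,a_\tau\otimes w_{Q,i},\,b_\tau\otimes w_{Q,i})\mid\tau\in Q\},\qquad i=1,\dots,T,
\]
keeping its level. This preserves~\eqref{clear}. Let $M_{\tau\sigma}\coloneqq\ip{a_\tau}{b_\sigma}$ be the matrix of the new tokens. Its entries within a group are unchanged, those between different copies of a group vanish, and all others lie in $[-1,1]$. So $M$ is bounded by Lemma~\ref{packets}\ref{p_orth}. The unused groups show that it is tight of rank $2rT$.

\emph{Step 3: the messages.} We let the catalyst carry a Pauli correction, in the manner of the remote state preparation protocols of~\cite{BBLPS}. Let $\Pauli_\nu$ be the Pauli group of $\mathcal H_\nu$, and let $s\coloneqq|\Pauli_1\times\Pauli_2|$. A pair $P=(P_1,P_2)$ acts as the orthogonal matrix $P_1\oplus P_2$. The indices of $M\otimes I_s$ are the pairs $(\tau,P)$, and the operator of a message at such an index will be a nonnegative multiple of $[P\psi_\tau]$.

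For a packet, let $x$ and $x'$ be as in Lemma~\ref{packets}\ref{p_frame}. Conjugating $I_2\otimes[x]$ by $\Pauli_1$ produces $D$ projections which sum to the identity, each equally often. The same holds for $I_4\otimes[x']$ and $\Pauli_2$. Labelling both families by $\Z_D$, we get a map $\Pauli_1\times\Pauli_2\to\Z_D^2$ with fibres of equal size. We can therefore partition $\Pauli_1\times\Pauli_2$ into $s/D$ sets, each of which maps bijectively onto a translate of the diagonal. With $P$ ranging over one of these sets and $\tau$ over the packet, the operators $[P\psi_\tau]$ sum to a positive multiple of $\rho$. After rescaling, each packet thus gives $s/D$ messages of level $1$.

For a single token in the sector $\nu$, we similarly partition $\Pauli_1\times\Pauli_2$ into $s/D_\nu$ sets, over each of which the $[P\psi_\tau]$ sum to the projection onto $\mathcal H_\nu$. Call these sets \emph{halves}. One half from each sector, weighted by $4$ and $1$, makes a message. The sector $\nu$ has $sTr$ neutral halves and
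\[
n_\nu\coloneqq sT(r-g_\nu/D_\nu)\le sTr
\]
others. We match each of the latter with a neutral half from the opposite sector, and give the message the level of its non-neutral half. From the neutral halves that are left, we form $sTr-\max(n_1,n_2)$ messages of level $0$. This makes $sTr+\min(n_1,n_2)$ messages from the halves altogether.

Each pair consisting of a group and an element $P$ is used by at most one message. So if two different messages use indices $(\tau,P)$ and $(\sigma,P')$, then either $P\ne P'$ and the entry of $M\otimes I_s$ vanishes, or $P=P'$ and the tokens lie in different groups. Hence \eqref{ordered} follows from~\eqref{clear}. The rate of the code is
\[
T\Big(2r-\max_\nu\frac{g_\nu}{D_\nu}+\frac\beta D\Big),
\]
which exceeds $2rT$ by Lemma~\ref{packets}\ref{p_cost}.
\end{proof}

\section{Separation of the three capacities}
\label{sec_main}

With both codes in hand, the main result follows from the Vergleichsstellensatz.

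\begin{thm}
\label{main}
\leavevmode
\begin{enumerate}
\item\label{main_a} For every $n\ge1$, there is a graph $G_n$ on $58^n$ vertices with
\[
\alpha(G_n)=\Theta_\qq(G_n)=15^n,\qquad\Theta_\me(G_n)\ge\frac{(31/2)^n}{3n+1}.
\]
\item\label{main_b} There are an integer $r\ge2$, a real number $\gamma>r$ and graphs $H_n$ such that for every $n\ge1$,
\[
\alpha(H_n)=\Theta_\me(H_n)=r^n,\qquad\Theta_*(H_n)\ge\frac{\gamma^n}{2n+1}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
In both cases we take the graph $G(M^{\otimes n})$, where $M$ comes from Proposition~\ref{code_flat} for~\ref{main_a} and from Proposition~\ref{code_nonflat} for~\ref{main_b}. The matrix $M^{\otimes n}$ is tight, so the independence number is at least $(\rk M)^n$. It also fits the graph, and it is bounded in case~\ref{main_b}. The equalities therefore follow from Lemma~\ref{rank}. By Proposition~\ref{levels}, every monotone homomorphism for the relevant preorder satisfies the claimed lower bound. By Theorem~\ref{vss}, so does the capacity.
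\end{proof}

Taking $n$ large gives Theorem~\ref{intro}. In~\ref{main_a}, the value $n=200$ is enough for a strict inequality, since $(31/30)^{200}>700>601$. We have made no attempt to keep the graphs small.

A second application of Theorem~\ref{vss} places both separations on a single channel, and shows that catalysts do not remove them.

\begin{cor}
There are a graph $G$ and integers $k$ and $k'$ with
\[
\Theta_\qq(G)<k<\Theta_\me(G)<k'<\Theta_*(G).
\]
In particular, the asymptotic versions of the preorders $\le_\qq$, $\le_\me$ and $\le_*$ are pairwise different, and so are their catalytic versions.
\end{cor}

\begin{proof}
Choose $n$ with $\Theta_\me(G_n)>15^n+1$, and then $m$ with $\Theta_*(H_m)>58^n+r^m+1$. Put
\[
G\coloneqq G_n+H_m,\qquad k\coloneqq15^n+r^m+1,\qquad k'\coloneqq58^n+r^m+1.
\]
The direct sum of the two fitting matrices shows that $\Theta_\qq(G)<k$, and clearly $\Theta_*(G)>k'$. By Theorem~\ref{vss}, $\Theta_\me(G)$ is the minimum of $\phi(G_n)+\phi(H_m)$ over the $\le_\me$-monotone homomorphisms. This sum always exceeds $k$. It is less than $k'$ for a homomorphism with $\phi(H_m)=r^m$, which exists by the same theorem. The last statement now follows from Corollary~\ref{catalytic}.
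\end{proof}

The fractional Haemers bounds over $\R$ and $\C$ are $\le_\qq$-monotone homomorphisms, and they are at most the rank of any real fitting matrix~\cite{LZ}. Whether they are also $\le_*$-monotone was left open in~\cite{LZ}; see also~\cite{MD}. Both take the value $15^n$ on $G_n$, which answers this question.

\begin{cor}
The real and complex fractional Haemers bounds are not upper bounds on $\Theta_\me$ or $\Theta_*$, and they are monotone for neither $\le_\me$ nor $\le_*$.
\end{cor}

\begin{rem}
Li~\cite{Li} obtains upper bounds on $\Theta_*$ by replacing the rank in the fractional Haemers bound with the $p$-th power of a Schatten $p$-norm, for $p\ge1$. The corollary shows that his bounds do not extend to the rank itself.

On the other hand, the complex Haemers bound does hold for the commuting-operator version $\Theta_{\mathrm{qc}}$ of $\Theta_\qq$~\cite{GGL}. Thus we even have $\Theta_{\mathrm{qc}}(G_n)<\Theta_\me(G_n)$ for $n\gg1$.
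\end{rem}

\end{document}
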